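# Sheaves on elliptic surfaces with arbitrary multiple fibres: Fourier–Mukai correspondences, Picard groups and derived equivalence

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over $\mathbb C$. An *elliptic surface* is a relatively minimal smooth projective elliptic surface $\pi:X\to C$ with $q(X)=g(C)=g$, as in [Y]. Let $f$ be the fibre class and $m_if_i=\pi^*c_i$ the multiple fibres. Put $m=\max m_i$, with $m=1$ if there are none. Reducible fibres are allowed.

The class of $x\in K(X)$ is $\operatorname{cl}(x)=(\operatorname{rk}x,c_1(x),\chi(x))\in\mathbb Z\oplus\operatorname{NS}(X)\oplus\mathbb Z$. Fix $e=(r,\xi,a)$ with $r>0$ coprime to $d=\xi\cdot f$, and put
$$\rho=\min\{u\ge0: ud\equiv\pm1 \bmod r\}.$$
Thus $\rho\le r/2$. Let $M$ be the moduli space of sheaves of class $e$ that are stable for $H+nf$, where $H$ is ample and $n\gg0$. Assume $M\neq\emptyset$. It is smooth and projective, of dimension $2l+g$. A universal family $\mathcal E$ defines
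$$\theta:K(X)_e=\{x:\chi(x,e)=0\}\to\operatorname{Pic}M,\qquad \theta(x)=\det p_!(\mathcal E\otimes x^\vee).$$

A birational map is *small* if it identifies open sets whose complements have codimension at least 2. Equivalences between derived categories of surfaces may be covariant or contravariant.

### Previously known results

Friedman [Fr] in rank two, and Bridgeland [Br] and Yoshioka [Y99] in higher rank, showed that $M$ is birational to
$$N=Y^{[l]}\times\operatorname{Pic}^0Y$$
for a Fourier–Mukai partner $Y\to C$ of $X$.

The main theorem of Yoshioka [Y] says that if all $m_i=2$, then an equivalence $D^b(X)\to D^b(Y)$ induces a small map $M\dashrightarrow N$. His argument works whenever $m\rho<r$, and then computes $\operatorname{Pic}M$ by means of $\theta$ [Y, Thms. 5.13, 6.1, Rem. 6.2]. For general multiplicities he proves equality of Hodge numbers. He also remarks without proof that the birational map extends in codimension one, and leaves the statement about $\theta$ open [Y, Rem. 6.3]. (I count the introduction of [Y] as §1.)

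The later papers [LM] and [Y26] treat Bridgeland wall crossing and the non-coprime case. To my knowledge the results above are still the best on these questions.

For K3 surfaces, all minimal models of $Y^{[l]}$ are moduli spaces by Bayer–Macrì [BaM], and they are derived equivalent by Halpern-Leistner [HL]. For elliptic surfaces with a section, Bernardara–Hein [BH] found cases where $M\dashrightarrow N$ is an isomorphism or a Mukai flop.

### New results

None of the following theorems restricts the multiplicities.

**Theorem A.** *There are an elliptic surface $Y\to C$, an equivalence $\Phi:D^b(X)\to D^b(Y)$ and a small map $\varphi:M\dashrightarrow N$ with the following properties. Let $\Delta_c\subset M$ be the transform of the divisor of subschemes meeting the fibre over $c$.*

1. *We have $\varphi(E)=\Phi(E)$ outside a closed set of codimension at least 2 and the divisors $\Delta_{c_i}$ with $m_i\rho>r$.*
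2. *If $l\ge2$, the following sequence is exact:*
$$0\to\ker(\operatorname{cl})\to K(X)_e\xrightarrow{\theta}\operatorname{Pic}M/\operatorname{Pic}(\operatorname{Alb}M)\to0.$$

Part 2 answers Yoshioka's question. The next theorem shows that the exception in part 1 cannot be removed. Its "if" direction is Yoshioka's, and its "only if" direction is new.

**Theorem B.** *Let $l\ge1$. There is an equivalence $D^b(X)\to D^b(Y')$, for some smooth projective surface $Y'$, inducing a small map $M\dashrightarrow Y'^{[l]}\times\operatorname{Pic}^0Y'$, if and only if $m\rho<r$. In particular, the conclusion of the main theorem of [Y] holds for every $e$ if and only if $m\le2$.*

Between the moduli spaces themselves, an equivalence always exists.

**Theorem C.** *For every $X$ and $e$ as above,*
$$D^b(M)\simeq D^b(Y^{[l]}\times\operatorname{Pic}^0Y)\simeq D^b(X^{[l]}\times\operatorname{Pic}^0X).$$

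This follows from a classification of small modifications. The smooth projective moduli spaces $Y^{[l]}_\eta$ of rank one sheaves, possibly with torsion, are defined in §6.

**Theorem D.** *Let $Y\to C$ be an elliptic surface, $l\ge2$, and $P$ an abelian variety, possibly a point.*

1. *Let $N'$ be a normal $\mathbb Q$-factorial projective variety over $B=S^lC\times P$, with a small map $N'\dashrightarrow Y^{[l]}\times P$ over $B$. Then $N'\cong Y^{[l]}_\eta\times P$ for some $\eta$, and $D^b(N')\simeq D^b(Y^{[l]}\times P)$.*
2. *If $K_Y\not\equiv0$, every smooth projective variety K-equivalent to $Y^{[l]}$ is derived equivalent to it. If $\kappa(Y)=1$, all minimal models of $Y^{[l]}$ are smooth and derived equivalent.*

Part 2 is the Bondal–Orlov–Kawamata conjecture [Ka] for these Hilbert schemes. The strategy for Theorem D follows [BaM] and [HL]. Its categorical input is Toda's window theorem [T], which builds on [HS].

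## 2. Stability and the support map

A *fibre sheaf* is a coherent sheaf supported on finitely many fibres. For $\eta\in\operatorname{NS}(X)_{\mathbb R}$ with $\eta\cdot f<d/r$, put
$$\deg_\eta A=\chi(A)-\eta\cdot c_1(A).$$
A sheaf of rank $r$ and fibre degree $d$ is *$\eta$-semistable* if:

- its restriction to the generic fibre is a stable bundle;
- its nonzero fibre subsheaves have $\deg_\eta\le0$;
- its nonzero fibre quotients have $\deg_\eta\ge0$.

It is *$\eta$-stable* if both inequalities are strict. For $\eta=\alpha+\lambda H$, semistability is the $\lambda$-semistability of [Y, Def. 4.1].

Let $\mathcal A_\eta$ be the category of fibre sheaves of degree zero whose subsheaves have degree at most zero. It is abelian of finite length and is preserved by $\otimes K_X$. For a fibre class $\tau$, put
$$\langle e,\tau\rangle=-\chi(e,\tau)=-\chi(\tau,e)=\xi\cdot c_1(\tau)-r\chi(\tau).$$

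### Results used from [Y]

**(Y1) Chambers** [Y, §§4.2, 5.1]. The $\eta$-semistable sheaves of class $e$ form an open substack, of finite type, of the stack of coherent sheaves. Each has a maximal subsheaf and a maximal quotient in $\mathcal A_\eta$. Each has a filtration with one $\eta$-stable factor and all other factors in $\mathcal A_\eta$.

There is a locally finite set of walls $\{\deg_\eta\tau=0\}$. Here $c_1(\tau)$ is nonzero, effective and vertical, of square $-2$ (*spherical*) or $0$ (*isotropic*). In a chamber, semistability equals stability and is constant. The moduli space $M^\eta$ is then a smooth projective variety of dimension $2l+g$. For $\lambda\ll0$ we have $M^{\alpha+\lambda H}=M$.

Let $\eta_0$ be a general rational point of a wall, and put $\mathcal A=\mathcal A_{\eta_0}$. All fibre factors occurring at $\eta_0$ are numerically positive multiples of $\tau$. The adjacent spaces $M^+$ and $M^-$ consist of the $\eta_0$-semistable sheaves with no nonzero quotient, respectively subsheaf, in $\mathcal A$. Put $M^\circ=M^+\cap M^-$.

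**(Y2) Spherical walls** [Y, Props. 5.7(1), 5.8(1)]. If $\langle e,\tau\rangle>0$, then $M^\pm\setminus M^\circ$ has codimension at least 2. In every case, a power of a spherical twist along a fibre sheaf induces a small map $M^+\dashrightarrow M^-$.

**(Y3) Isotropic walls** [Y, Lem. 2.24, Prop. 5.7(2) and its proof]. Normalize $\tau=(0,sf,t)$ with $s>0$ and $\gcd(s,t)=1$, and put $n=\langle e,\tau\rangle>0$. Let $\tau_i=(0,s_if_i,t_i)$ be numerically proportional to $\tau$, with $s_i>0$ and $\gcd(s_i,t_i)=1$.

The complement $M^\pm\setminus M^\circ$ is stratified by the class of the maximal subsheaf or quotient in $\mathcal A$. Write this class as $k\tau+\sum k_i\tau_i$, with $k,k_i\ge0$ and $k$ maximal. The stratum has codimension at least
$$k(n-1)+\sum k_i\langle e,\tau_i\rangle.$$

**(Y4) The Hilbert scheme** [Y, Lem. 2.26, Props. 4.9, 5.8(2)(a)]. Suppose $\rho>0$ and $\rho d-rt_0=1$. On either side of a general point of the hyperplane $\eta\cdot f=t_0/\rho$, there is an isomorphism $M^\eta\cong N$. It is induced by a composite of relative Fourier–Mukai transforms, line bundle twists and the derived dual. Here $Y$ is a fine moduli space of stable fibre sheaves. Such a surface has the same multiplicities as $X$.

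**(Y5) Ampleness** [Y, Props. 6.6, 6.7]. Let $l\ge2$, and let $\eta$ be a rational point of a chamber. Let $F_\eta\in K(X)_e\otimes\mathbb Q$ have rank $-1$ and first Chern class $-\eta$. Then $\theta(F_\eta)$ is relatively ample for the morphism $M^\eta\to S^lC$ that corresponds birationally to $Z\mapsto\pi_*Z$ on $N$.

### The support map

A subscript $0$ on Hom or Ext denotes the trace-free part.

**Lemma 2.1.** *Let $E,E'$ be $\eta$-semistable and let $L$ be $\mathcal O_X$ or $K_X$. A map $E'\to E\otimes L$ vanishing on the generic fibre has image in $\mathcal A_\eta$. Every trace-free map $E\to E\otimes L$ vanishes on the generic fibre. In particular, $\operatorname{Hom}(E,E)_0=\operatorname{Ext}^2(E,E)_0=0$ if $E$ is stable.*

*Proof.* The image is a fibre quotient of $E'$, so it has degree at least zero. All its subsheaves lie in $E\otimes L$, so they have degree at most zero. On the generic fibre, $L$ is trivial and $E$ is simple, which gives the second assertion. The last follows by Serre duality. ∎

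For stable $E$, the complex $R\pi_*R\mathcal Hom(E,E)_0$ has cohomology of finite length. By Lemma 2.1 it is $\mathcal T_E[-1]$, for a sheaf $\mathcal T_E$ on $C$ of length
$$\chi(\mathcal O_X)-\chi(E,E)=2l.$$
By base change these sheaves form a flat family. Their cycles define a morphism $h:M^\eta\to S^{2l}C$. Put $\Delta_c=\{E:c\in h(E)\}$.

On $N$ we have $h(Z,L)=2\pi_*Z$. For general $Z$ this follows from the case $l=1$, since the construction is local on $C$. It then holds everywhere by continuity.

The sheaf $\mathcal T_E$ is the torsion of $R^1\pi_*R\mathcal Hom(E,E)$. It is therefore preserved by relative Fourier–Mukai transforms, line bundle twists and duality. The spherical twists in (Y2) also preserve $h$, because they change $E$ over only one point of $C$ and preserve the total length.

Embed $S^lC$ in $S^{2l}C$ by doubling. All the spaces used below are birational to $N$ through these functors. Hence $h$ lands in $S^lC$ and is the morphism of (Y5).

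**Lemma 2.2.** *$K_{M^\eta}$ is numerically trivial on the fibres of $h$.*

*Proof.* Let a smooth projective curve $\gamma$ map to a fibre of $h$. Put $\mathcal G=R\mathcal Hom(\mathcal E,\mathcal E)_0$ on $X\times\gamma$, and let $p$ be the projection to $\gamma$. Up to a trivial summand, $Rp_*\mathcal G[1]$ is the pull-back of the tangent bundle. Since $\mathcal G$ is self-dual, its odd Chern characters vanish. Grothendieck–Riemann–Roch gives
$$K_{M^\eta}\cdot\gamma=-\tfrac12\int_{X\times\gamma}\operatorname{ch}_2(\mathcal G)\,K_X.$$
The class $K_X$ is numerically a rational multiple of $f$. So this number is a multiple of
$$\int_{X_c\times\gamma}\operatorname{ch}_2(\mathcal G)=\deg Rp_*(\mathcal G|_{X_c\times\gamma})$$
for any smooth fibre $X_c$. For $c\notin h(\gamma)$ the last complex is acyclic. ∎

## 3. Crossing an isotropic wall

**Lemma 3.1.** *The stack $\mathcal M$ of $\eta_0$-semistable sheaves of class $e$ has a separated good moduli space $\overline M$. Its closed points have the form*
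$$E=E_0\oplus\bigoplus_{j\ge1} A_j\otimes V_j,\tag{1}$$
*where $E_0$ is $\eta_0$-stable, the $A_j$ are distinct simple objects of $\mathcal A$, and the $V_j$ are vector spaces.*

*Proof.* We use the following existence theorem [AHH, §7.3]. Let $\mathsf p$ be a locally constant additive function on coherent sheaves, with values in an ordered abelian group, such that $\mathsf p(e)=0$. Consider the sheaves of class $e$ whose subsheaves all satisfy $\mathsf p\le0$. If they form an open quasi-compact substack, it has a separated good moduli space.

Order $\mathbb R^2$ lexicographically and take
$$\mathsf p(F)=\bigl(r\,c_1(F)\cdot f-d\operatorname{rk}F,\ \ r\deg_{\eta_0}F-\operatorname{rk}F\cdot\deg_{\eta_0}e\bigr).$$
The first coordinate imposes stability on the generic fibre. By coprimality it then vanishes only if $F$ or $E/F$ is a fibre sheaf. In those cases the second coordinate gives the two inequalities defining semistability. So the theorem applies, by (Y1).

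Every semistable sheaf specializes to the direct sum of its factors. This gives (1). ∎

**Proposition 3.2.** *Consider an isotropic wall with $n\ge3$.*

1. *Every divisorial component of $M^\pm\setminus M^\circ$ is a component of $\Delta_{c_i}$, for some $i$ with $\langle e,\tau_i\rangle=1$.*
2. *The identity of $M^\circ$ extends to a small map $M^+\dashrightarrow M^-$ commuting with $h$.*
3. *Identify the Picard groups by this map. Then $\theta^+-\theta^-$ takes values in the subgroup generated by the components in part 1. It vanishes on every $x$ with $\chi(x,\tau)=0$.*

*Proof.* (1) By (Y3), $M^\circ$ is dense in both spaces. Moreover, a general member $E$ of a divisorial component is an extension, in one order or the other, of an $\eta_0$-stable sheaf $E'$ and a sheaf $A\in\mathcal A$ with $\langle e,A\rangle=1$.

Each simple factor of $A$ pairs positively with $e$. If the factor lies on a non-multiple fibre, the pairing is divisible by $n$. Thus $A$ is simple, lies on some $f_i$, and has class $\tau_i$.

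Now $\chi(E',E')=\chi(E,E)+2$, so $\mathcal T_{E'}$ has length $2l-2$. It agrees with $\mathcal T_E$ away from $c_i$. Hence $c_i\in h(E)$.

(2) The two varieties are smooth, projective and birational over $S^{2l}C$. Their canonical classes are relatively nef by Lemma 2.2. A birational map between relative minimal models is small [KM, Thm. 3.52].

(3) The bundles $\theta^\pm(x)$ agree on $M^\circ$, which proves the first assertion.

Suppose $\chi(x,\tau)=0$. The formula for $\theta(x)$ defines a line bundle on $\mathcal M$. At the closed point (1), an element $(z,(g_j))$ of the stabilizer $\mathbb G_m\times\prod GL(V_j)$ acts on its fibre by
$$z^{\chi(x,E_0)}\prod_j(\det g_j)^{\chi(x,A_j)}=1.$$
The bundle therefore descends to $\overline M$ [Al, Thm. 10.3]. The two maps $M^\pm\to\overline M$ agree on $M^\circ$. By separatedness they agree on the larger common open set given by part 2. So $\theta^+(x)=\theta^-(x)$. ∎

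## 4. Proof of Theorem A

For $r=1$, take $Y=X$ and let $\Phi$ be a line bundle twist. Part 2 is then [Y18, Cor. A.4], as recalled in the proof of [Y, Thm. 6.1]. Assume $r\ge2$.

**Choice of sign.** If $r=2$, then $\rho d\equiv1\bmod r$. If $r\ge3$, the map $E\mapsto E^\vee$ is small. Indeed, suppose $E^{\vee\vee}/E$ has length $k>0$. The double dual moves in dimension at most $\dim M-2rk$, and the quotient in dimension $(r+1)k$. So such sheaves have codimension at least $(r-1)k\ge2$, and likewise for the dual class.

After dualizing if necessary, we may therefore assume $\rho d-rt_0=1$.

**Part 1.** Join a chamber defining $M$ to a chamber just below the hyperplane in (Y4). Use a path in $\{\eta\cdot f<t_0/\rho\}$ that crosses finitely many walls, each at a general point.

For a numerical class $\sigma=(0,s'f,t')$, with $s'\in\mathbb Q_{>0}$, we have
$$\rho\langle e,\sigma\rangle=s'+r(s't_0-\rho t').\tag{2}$$
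If $\sigma$ defines an isotropic wall on the path, then $s't_0-\rho t'>0$.

For $\sigma=\tau$ this number is an integer. So $\rho n>r\ge2\rho$, and $n\ge3$. For $\sigma=\tau_i$ it lies in $\frac1{m_i}\mathbb Z$. So $\langle e,\tau_i\rangle=1$ forces $m_i\rho>r$.

Cross the spherical walls by (Y2) and the isotropic walls by Proposition 3.2. Then apply (Y4). Let $\varphi$ be the composite of these small maps. Let $\Phi$ be the composite of the corresponding functors, using the identity functor at isotropic walls. Every step commutes with $h$, so part 1 follows from Proposition 3.2(1).

**Part 2.** Put $\Lambda=K(X)_e/\ker(\operatorname{cl})$. Let $V\subset\Lambda$ consist of the classes of rank zero and fibre degree zero. We prove the following for every space in the chain.

> (P) $\theta$ induces an isomorphism $\Lambda\to\operatorname{Pic}/\operatorname{Pic}(\operatorname{Alb})$, and $\theta(V)$ contains the class of every component of every $\Delta_c$.

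On $N$, the first assertion is the rank one case. The components of $\Delta_c$ are the divisors $\{Z\cap\Gamma\ne\emptyset\}$, where $\Gamma$ is a component of the fibre. Up to sign, such a divisor has class $\theta([\mathcal O_\Gamma]-\chi(\mathcal O_\Gamma)[\mathcal O_p])$, where $p\in\Gamma$. So (P) holds on $N$.

Equivalences and duality identify the groups $\Lambda$ and commute with $\theta$ up to sign [Y, §6.1]. Those in our chain preserve $V$ and $h$. The Albanese variety is a birational invariant. So (P) passes through every small map in the chain induced by such a functor.

It remains to cross an isotropic wall. Suppose (P) holds for $M^-$; the other direction is the same. By Proposition 3.2(3), $\theta^+$ also factors through $\Lambda$, and
$$\theta^+=\theta^-\circ(1+\nu),\qquad \nu(\Lambda)\subset V.$$
Since $\chi(x,\tau)=t\operatorname{rk}x-s\,c_1(x)\cdot f$, the same proposition gives $\nu(V)=0$. Hence $\nu^2=0$, and $1+\nu$ is an automorphism of $\Lambda$ fixing $V$. This proves (P) for $M^+$, and so for $M$. ∎

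## 5. Proof of Theorem B

If $m\rho<r$, use Theorem A(1). This inequality is automatic for $m\le2$: we have $\rho\le r/2$, and $m=2$ makes $d$ even and $r$ odd.

Suppose $m\ge3$, and let $\Psi$ induce a small map from $M$ to $N'=Y'^{[l]}\times\operatorname{Pic}^0Y'$. We prove $m\rho<r$.

**Step 1: $\Psi$ respects fibres.** The canonical bundle formula reads
$$K_X\equiv\Bigl(2g-2+\chi(\mathcal O_X)+\sum(1-1/m_i)\Bigr)f.$$
Vanishing of the coefficient would force $g=q=0$, then $\chi(\mathcal O_X)=1$, and then multiplicities $(2,2)$. So it is nonzero.

By [BM, Prop. 4.4], $Y'$ is therefore a fine moduli space of stable fibre sheaves on $X$. It is an elliptic surface over $C$ with the same multiplicities, and $K_{Y'}$ is numerically a nonzero multiple of $f$.

Choose $k>0$ such that $K_X^k$ is pulled back from $C$. An object $A$ supported on a fibre satisfies $A\otimes K_X^k\cong A$. Compatibility with Serre functors gives $\Psi(A)\otimes K_{Y'}^k\cong\Psi(A)$. Comparing $c_1$ and $\chi$ shows that the cohomology sheaves of $\Psi(A)$ are fibre sheaves. If $A$ is indecomposable, they lie on a single fibre.

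For every $x\in X_c$ there is a nonzero map $\mathcal O_{X_c}\to\mathcal O_x$. Also, every nonzero object supported on $X_c$ has a nonzero Ext with some such $\mathcal O_x$. Hence $\Psi$ sends all objects supported on $X_c$ to one fibre of $Y'$. Applying this to $\Psi^{-1}$ as well gives a bijection between the fibres of the two surfaces.

**Step 2: a congruence.** Choose two corresponding fibres that are both smooth. They show that $\Psi$ induces an isomorphism between the lattices of numerical classes $(0,sf,t)$, $s,t\in\mathbb Z$, on the two surfaces. It carries the form $\chi(e,-)=rt-ds$ to the form $t$. Thus, numerically,
$$\Psi(\mathcal O_x)=(0,-uf,r),\qquad\Psi(\mathcal O_f)=(0,wf,-d)$$
for integers $u,w$. Unimodularity gives $ud\equiv\pm1\bmod r$.

**Step 3: a test object.** Let $mF$ be a fibre of $Y'$ of multiplicity $m$. By Kodaira's classification, $F=\sum\Gamma_j$ is reduced. Let $D_j\subset N'$ be the prime divisor $\{Z\cap\Gamma_j\neq\emptyset\}$.

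Since the map is small, some point of each $D_j$ corresponds to a sheaf $E_j\in M$. Choose $x$ on the fibre of $X$ corresponding to $F$, such that all the $E_j$ are locally free at $x$. By openness, a general point of $N'$, or of any $D_j$, corresponds to a sheaf that is locally free at $x$.

Put $Q=\Psi(\mathcal O_x)[-1]$ in the covariant case and $Q=\Psi(\mathcal O_x)[1]$ in the contravariant case. Then $Q$ is supported on $F$, and $c_1(Q)\equiv uf$. For all the general points $I$ just described,
$$R\operatorname{Hom}(I,Q)\cong\mathbb C^r[-1].$$

Line bundles in $\operatorname{Pic}^0Y'$ are trivial near $F$. So near $F$ these sheaves $I$ are $\mathcal O$, or $I_p$ with $p$ general in $\Gamma_j$. The triangle
$$R\operatorname{Hom}(\mathcal O_p,Q)\to R\operatorname{Hom}(\mathcal O,Q)\to R\operatorname{Hom}(I_p,Q)$$
shows that $\operatorname{Ext}^i(\mathcal O_p,Q)$ vanishes for $i\ne1,2$ and has dimension at most $r$ for $i=2$.

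Thus a minimal free complex for $Q$ at $p$ lies in degrees $-1,0$, and its degree zero term has rank at most $r$. Its cohomology is torsion, so its differential is injective. Therefore *near $p$, the object $Q$ is a sheaf generated by at most $r$ elements.*

**Step 4: the inequality.** Like $\mathcal O_x$, the object $Q$ has only scalar endomorphisms and is invariant under the canonical twist. Near $F$ we have $K_{Y'}\cong\mathcal O((m-1)F)\cong\mathcal O(-F)$, so $Q(-F)\cong Q$.

The natural map $Q(-F)\to Q$ is therefore zero or an isomorphism. Nakayama's lemma, applied to a nonzero cohomology sheaf, excludes an isomorphism. So the cohomology sheaves of $Q$ are $\mathcal O_F$-modules.

By Step 3, the coefficient of $\Gamma_j$ in the cycle $c_1(Q)$ now lies between $0$ and $r$. This cycle is supported on $F$ and is numerically equivalent to $umF$. It equals $umF$, since the components of a fibre are numerically independent. Hence $0\le um\le r$.

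Step 2 now gives $m\rho\le r$. Equality is impossible, because $m\mid d$ and $\gcd(r,d)=1$. This proves the criterion.

Finally, let $m\ge3$. Choose a prime $r\ge5$ not dividing $H\cdot f$, a multiple $\xi$ of $H$ with $d\equiv2\bmod r$, and $a\ll0$. Then $M\ne\emptyset$, $l\ge1$ and $\rho=(r-1)/2$. So $m\rho>r$, which proves the last assertion. ∎

## 6. Small modifications of the Hilbert scheme

We now work on an elliptic surface $Y$, with $e=(1,0,\chi(\mathcal O_Y)-l)$ and $l\ge2$. Consider the open convex set
$$\Omega=\{\eta:\ \eta\cdot f<-2,\ \ \eta\cdot\Gamma<0\text{ for every fibre component }\Gamma\}.$$
For $\eta\in\Omega$ off the walls, let $Y^{[l]}_\eta\subset M^\eta$ be the locus of trivial determinant. Tensor product gives $M^\eta\cong Y^{[l]}_\eta\times\operatorname{Pic}^0Y$, compatibly with wall crossing. For $\eta=\lambda H$ with $\lambda\ll0$, we have $Y^{[l]}_\eta=Y^{[l]}$.

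If a wall contains a point $\eta\in\Omega$, then
$$\langle e,\tau\rangle=-\chi(\tau)=-\eta\cdot c_1(\tau)>0.\tag{3}$$
For an isotropic wall this gives $n>2s$, so $n\ge3$. By (Y2) and Proposition 3.2, the identity on sheaves extends to small maps between all the $Y^{[l]}_\eta$, over $S^lC$. We use these maps to identify divisor classes.

Write $D^{[l]}$ for the class induced by a divisor $D$ on $Y$, and $2\delta$ for the exceptional divisor of the Hilbert–Chow map. Consider the following curves, with the remaining points of the subscheme fixed and general.

| Curve | Degree of $D^{[l]}-t\delta$ |
|---|---|
| a double point with fixed support and varying direction | $t$ |
| a point moving along a fibre component $\Gamma$ | $D\cdot\Gamma$ |
| a pencil of degree two on a smooth fibre | $D\cdot f-2t$ |

All these curves are contracted by $h$, and each family sweeps out a dense subset of a prime divisor. So a class that is relatively ample on some small modification over $S^lC$ has nonnegative degree on each of them. Indeed, after adding a pull-back from the base, a multiple of the class has no fixed divisor.

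**Proposition 6.1.** *For rational $\eta\in\Omega$ off the walls, the class $(-\eta)^{[l]}-\delta$ is $h$-ample on $Y^{[l]}_\eta$.*

*Proof.* On $Y^{[l]}$ itself, the determinant formula for tautological bundles gives $\theta(F_\eta)\equiv(-\eta)^{[l]}-\delta$.

Crossing a spherical wall in $\Omega$ does not change $\theta$, by (3) and (Y2). By Proposition 3.2(3), crossing an isotropic wall changes $\theta(x)$ by a combination of classes $\Gamma^{[l]}$. This change depends only on the rank and fibre degree of $x$. On $Y^{[l]}_\eta$ we therefore have
$$\theta(F_\eta)\equiv(v-\eta)^{[l]}-\delta$$
for a vertical $\mathbb Q$-divisor $v$.

Let $\eta'\in\Omega$ be rational and off the walls, with $\eta'\cdot f=\eta\cdot f$. Isotropic walls are level sets of $\eta\mapsto\eta\cdot f$. So $\eta'$ can be reached from $\eta$ by crossing only spherical walls, and the same $v$ works for $\eta'$. By (Y5) and the table, $(v-\eta')\cdot\Gamma\ge0$ for all $\Gamma$.

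If $\Gamma$ lies in a reducible fibre, we can make $\eta'\cdot\Gamma$ arbitrarily close to zero by adding vertical divisors to $\eta$. Thus $v\cdot\Gamma\ge0$. Since $v\cdot f=0$, it follows that $v\cdot\Gamma=0$ for every fibre component. By Zariski's lemma, $v$ is numerically a multiple of $f$.

Hence $v^{[l]}$ is numerically pulled back from $S^lC$, and (Y5) gives the claim. ∎

**Proposition 6.2.** *In the situation of Theorem D(1), $N'\cong Y^{[l]}_\eta\times P$ for some $\eta\in\Omega$.*

*Proof.* The space $\operatorname{NS}(Y^{[l]}\times P)_{\mathbb Q}$ is spanned by the $D^{[l]}$, by $\delta$, and by pull-backs from the Albanese variety [Fo]. The Albanese variety is $\operatorname{Jac}(C)\times P$, and the Albanese map factors through $B$.

Let $L$ be the transform of an ample $\mathbb Q$-divisor on $N'$. Then $L\equiv D^{[l]}-t\delta$ over $B$. The table gives
$$t\ge0,\qquad D\cdot\Gamma\ge0,\qquad D\cdot f\ge2t.$$
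Ampleness is open and $N'$ is $\mathbb Q$-factorial. After perturbing $L$, we may therefore assume that all these inequalities are strict and that $\eta=-D/t\in\Omega$ lies on no wall.

By Proposition 6.1, the transform of $L$ is relatively ample on $Y^{[l]}_\eta\times P$. This variety and $N'$ are isomorphic in codimension one over $B$. So both are the relative Proj of the same algebra of sections of multiples of $L$. ∎

## 7. Derived equivalence

### The window theorem

Let $\mathfrak M$ be a quasi-smooth derived stack whose truncation is of finite type, has affine diagonal, and has a good moduli space. For a closed point $x$, let $G_x$ be its stabilizer and $\mathbb T_x$ its tangent complex. Put
$$R_x=H^0(\mathbb T_x)\oplus H^1(\mathbb T_x)^\vee.$$
Let $\mathcal N$ be the truncation of the $(-1)$-shifted cotangent stack of $\mathfrak M$.

Toda associates a DT category to each conical open substack of $\mathcal N$. It is the quotient of $D^b(\mathfrak M)$ by the objects with singular support in the complement. For the preimage of an open substack $\mathfrak U\subset\mathfrak M$, it is $D^b(\mathfrak U)$.

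We use the following special case of his window theorem [T, Ch. 6; Thm. 3.11 in arXiv:2006.16455].

> **Theorem (Toda).** Assume that $\mathfrak M$ satisfies the formal neighbourhood condition. Let $\ell$ be a line bundle on its truncation. Suppose that at each closed point $x$:
>
> - $G_x$ is connected and $R_x$ is self-dual;
> - the weights of $R_x$ span the real weight space of $G_x$;
> - the character $\ell_x$ lies in no proper subspace spanned by weights of $R_x$.
>
> Then the DT categories of the $\ell$-semistable and $\ell^{-1}$-semistable loci of $\mathcal N$ are equivalent. Both are equivalent to one window subcategory of $D^b(\mathfrak M)$.

The formal neighbourhood condition concerns the classical stack over the completed local ring of its good moduli space at $x$. It requires this stack to be $[\kappa^{-1}(0)/G_x]$, for an equivariant map $\kappa:\operatorname{Spec}\widehat S\to H^1(\mathbb T_x)$ vanishing at the origin. Here $\widehat S$ is $\operatorname{Sym}H^0(\mathbb T_x)^\vee$, base changed to the completion of its ring of invariants.

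This condition holds under our assumptions. By the slice theorem [AHR], the stack in question is $[\operatorname{Spec}(\widehat S/I)/G_x]$ with $I\subset\mathfrak m^2$, where $\mathfrak m$ is the ideal of the origin. The obstruction theory gives an equivariant surjection $H^1(\mathbb T_x)^\vee\to I/\mathfrak mI$. Since $G_x$ is reductive, this lifts equivariantly to $I$. The image generates $I$ by Nakayama's lemma, because the origin is the only closed orbit. The lift defines $\kappa$.

### Application

**Proposition 7.1.** *For every $\eta\in\Omega$ off the walls, $D^b(Y^{[l]}_\eta)\simeq D^b(Y^{[l]})$.*

*Proof.* It suffices to cross one wall at a general rational point $\eta_0\in\Omega$. Denote the adjacent spaces with trivial determinant by $Y^+$ and $Y^-$.

Let $\mathfrak M$ be the derived stack of $\eta_0$-semistable sheaves of class $e$ with trivialized determinant. Its tangent complex is $R\operatorname{Hom}(E,E)_0[1]$ [STV], so it is quasi-smooth. Its truncation is affine over $\mathcal M$. It therefore has a good moduli space, by Lemma 3.1 and [Al, Lem. 4.14]. By Lemma 2.1, the smooth varieties $Y^\pm$ are open substacks of $\mathfrak M$.

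*Self-duality.* A closed point has the form (1). Its stabilizer is $G=\prod_{j\ge1}GL(V_j)$, since trivializing the determinant removes the scalars on the rank one sheaf $E_0$.

Put $A_0=E_0$ and $V_0=\mathbb C$. Up to trivial summands,
$$R_E=\bigoplus_{i,j}\operatorname{Hom}(V_i,V_j)^{\oplus a_{ij}},\qquad a_{ij}=\operatorname{ext}^1(A_i,A_j)+\operatorname{ext}^2(A_j,A_i).$$
For $i\ne j$ there are no nonzero maps $A_i\to A_j$. Hence
$$a_{ij}-a_{ji}=\chi(A_j,A_i)-\chi(A_i,A_j)=0.$$
The last equality holds because one of the two sheaves is a fibre sheaf, and $K_Y$ is numerically trivial on fibres. So $R_E$ is self-dual.

*Genericity.* Let $\epsilon_a$ be the standard characters of the diagonal torus of $G$. The nonzero weights of $R_E$ have the form $\pm\epsilon_a$ or $\epsilon_a-\epsilon_b$.

For $j\ge1$, the classes $c_1(A_j)$ are positive multiples of one class of nonpositive square. By (3),
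$$a_{0j}\ge-\chi(E_0,A_j)=\langle e,A_j\rangle-\sum_{k\ge1}(\dim V_k)\,c_1(A_k)\cdot c_1(A_j)>0.$$
So every $\epsilon_a$ occurs, and the weights span.

Choose $y\in K(Y)_e$ with $\chi(y,\tau)>0$, which is possible because $e$ and $\tau$ are numerically independent. Put $\ell=\theta(y)$. Its character is $\prod_j(\det V_j)^{\chi(y,A_j)}$, so all its coordinates are positive.

Regard $\pm\epsilon_a$ as an edge joining $a$ to an extra vertex $0$, and $\epsilon_a-\epsilon_b$ as an edge joining $a$ to $b$. A set of weights that does not span gives a graph with a connected component $S$ not containing $0$. The sum of the coordinates indexed by $S$ vanishes on those weights and is positive on $\ell_E$. This proves genericity.

*The semistable loci.* A point of $\mathcal N$ is a pair $(E,\phi)$ with $\phi\in\operatorname{Hom}(E,E\otimes K_Y)_0$. Semistability is tested on maps $[\mathbb A^1/\mathbb G_m]\to\mathcal N$. These are the descending $\phi$-invariant $\mathbb Z$-filtrations of $E$ with $\eta_0$-semistable associated graded and with the rank one piece in weight zero. The other pieces lie in $\mathcal A$.

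Up to a universal sign, the weight of $\ell$ on such a filtration is
$$\mu=\sum_{w\ne0}w\,\chi(y,\operatorname{gr}_wE).$$
Here $\chi(y,\operatorname{gr}_wE)>0$ for each nonzero piece with $w\neq0$.

If $E\in Y^+$, it has no nonzero quotient in $\mathcal A$. So no negative weights occur, and $\mu\ge0$ for every filtration.

If $E\notin Y^+$, let $E'$ be the kernel of its maximal quotient in $\mathcal A$. Then $E'$ is semistable and has no nonzero quotient in $\mathcal A$. Lemma 2.1 gives $\phi(E')=0$. Thus $E'\subset E$, with weights $0,-1$, is an invariant filtration with $\mu<0$.

Similarly, if $E\in Y^-$, no positive weights occur and $\mu\le0$ for every filtration. If $E\notin Y^-$, let $A\ne0$ be its maximal subsheaf in $\mathcal A$. Lemma 2.1 gives $\phi(E)\subset A\otimes K_Y$. Thus $A\subset E$, with weights $1,0$, is an invariant filtration with $\mu>0$.

The semistable loci of $\ell$ and $\ell^{-1}$ are therefore the preimages of $Y^+$ and $Y^-$, in some order. Toda's theorem gives $D^b(Y^+)\simeq D^b(Y^-)$. ∎

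**Proof of Theorem D.** By Orlov's theorem, the equivalence of Proposition 7.1 has a Fourier–Mukai kernel. It therefore extends to products with $P$. Together with Proposition 6.2, this proves part 1.

Suppose $K_Y\not\equiv0$. Then $K_{Y^{[l]}}=K_Y^{[l]}$ is the pull-back of an ample or anti-ample $\mathbb Q$-divisor on $S^lC$. Let $N'$ be a projective $\mathbb Q$-factorial terminal variety K-equivalent to $Y^{[l]}$. The birational map between them is small, since K-equivalence preserves discrepancies.

On a common resolution, every curve contracted to a point of $N'$ has degree zero against the pull-back of $K_{Y^{[l]}}$. It is therefore contracted in $S^lC$. By rigidity, $N'\dashrightarrow S^lC$ is a morphism, and part 1 applies with $P$ a point.

If $\kappa(Y)=1$, then $Y^{[l]}$ is a minimal model, and all its other minimal models are K-equivalent to it. This proves part 2. ∎

**Proof of Theorem C.** The small map $\varphi$ of Theorem A commutes with $h$. Its composite with $N\to\operatorname{Pic}^0Y$ is a morphism, because $M$ is smooth and the target is an abelian variety. So $\varphi$ is a small map over $B=S^lC\times\operatorname{Pic}^0Y$. For $l\ge2$, Theorem D gives $D^b(M)\simeq D^b(N)$.

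For $l=1$, the transform of a general ample divisor on $M$ is numerically equivalent over $B$ to a divisor $D$ on $Y$. As in Proposition 6.2, $D\cdot\Gamma>0$ for every fibre component. So it is relatively ample on $N$, and $M\cong N$. For $l=0$, $\varphi$ is a small birational morphism to a smooth variety, hence an isomorphism.

Finally, $D^b(X)\simeq D^b(Y)$ implies $D^b(X^{[l]})\simeq D^b(Y^{[l]})$ by Ploog [Pl]. Also $\operatorname{Pic}^0X\cong\operatorname{Jac}(C)\cong\operatorname{Pic}^0Y$. This gives the second equivalence. ∎
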